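# Onset of the decay of an isolated monopole into polar-core vortices in a spin-1 Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the hedgehog monopole of a spherically trapped spin-1 condensate begins to decay under conservative, field-free Gross–Pitaevskii dynamics. Let $\chi=-g_{\rm s}/g_{\rm d}$ measure the ferromagnetic coupling. The monopole is unstable for every atom number and every $0<\chi<1$. At large chemical potential $\mu$, it has a dipolar instability with growth rate at least $\mu/60\hbar$, which survives even without spin exchange. For $\chi\le1/200$, a range that includes $^{87}$Rb, this instability outgrows all others, and a generic small perturbation produces a single polar-core vortex. Near the noninteracting limit, we obtain the growth rates in closed form and find a second decay channel. Above $\chi_c=(\sqrt{7671}-86)/50\approx0.0317$, six vortex lines leave the monopole instead of two.

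## I. INTRODUCTION

A topological defect of one ordered phase need not have a counterpart in another, and its fate at a phase transition is then a dynamical question. Spin-1 Bose–Einstein condensates provide a clean example [1]. Their polar phase supports point defects [2], which have been created in $^{87}$Rb [3], whereas their ferromagnetic phase does not. In a quadrupole magnetic field, such a monopole turns into a Dirac monopole configuration [4]. Its evolution into a half-quantum vortex ring, or Alice ring, has also been observed [5].

Tiurev *et al.* [6] simulated the monopole with all magnetic fields removed and found that it becomes a polar-core spin vortex. They attributed the decay to the ferromagnetic spin exchange, although the initial growth time hardly depended on its strength. The outcome was qualitatively the same for the couplings they tested.

The closest stability analyses concern antiferromagnetic condensates. Ruostekoski and Anglin [7] found numerically that a dipolar deformation with spin density proportional to $\mathbf C\times\hat{\mathbf r}$ lowers the energy, and that dissipation then opens an Alice ring. A related energetic instability is proved for Ginzburg–Landau hedgehogs in Ref. [8]. Lowering the energy does not, however, imply growth under conservative dynamics. Mithun *et al.* [9] computed the Bogoliubov spectrum for $^{23}$Na numerically and found growing modes, including three complex quartets near the linear limit. To our knowledge, neither the growth of the dipolar deformation nor its dominance over other modes has been proved.

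Here we prove both, and follow the instability into the nonlinear equation up to a small amplitude that is independent of the seed. This establishes the onset of the decay seen in Ref. [6] for the coupling ratio of $^{87}$Rb and all sufficiently large atom numbers. It also shows that the decay does not need spin exchange and that its product is not universal.

Section II introduces the model and a topological counting rule. Section III contains three general lemmas, and Sec. IV states and proves the main results. Section V discusses their scope.

## II. THEORY

### A. Equation of motion and stationary monopole

We use the Cartesian spin basis, set $\hbar=m=\omega=1$, and absorb $g_{\rm d}>0$ into the order parameter. Without magnetic fields and atom loss,

$$
i\partial_t\Psi=H_0\Psi+|\Psi|^2\Psi-\chi\left[|\Psi|^2\Psi-(\Psi\cdot\Psi)\Psi^*\right],\qquad H_0=\tfrac12(-\nabla^2+r^2). \tag{1}
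$$

Throughout, $0\le\chi<1$. The value is $0.00462$ for $^{87}$Rb [6] and about $0.46$ for $^7$Li [10]. The spin density is $\mathbf S=2\,{\rm Re}\,\Psi\times{\rm Im}\,\Psi$.

For each $\mu>5/2$, minimization among fields $f(r)\hat{\mathbf r}$ gives a smooth, rapidly decaying monopole $e^{-i\mu t}\Psi_0$ with $\Psi_0=f\hat{\mathbf r}$ and $f>0$ for $r>0$. It does not depend on $\chi$, and $f^2<\mu$ by the maximum principle. The radial equation obeys the comparison principle of Brezis and Oswald [11]: a decaying positive subsolution lies below every positive supersolution. In particular, $f$ is unique.

We often use *core units*, in which lengths are measured in $(2\mu)^{-1/2}$, and energies and densities in $\mu$. Then $H_0=-\nabla^2+\epsilon^2r^2$ with $\epsilon=1/2\mu$, the chemical potential is 1, and $f<1$.

### B. Linearized dynamics

Write $e^{i\mu t}\Psi=\Psi_0+u+iv$ with real vector fields $u,v$. Let $P=\hat{\mathbf r}\hat{\mathbf r}^{\rm T}$ and $v_\perp=(1-P)v$. The linearization of Eq. (1) is $\partial_t(u,v)=\mathcal A(u,v)=(L_-v,-L_+u)$, where

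$$
L_+=h+2f^2P,\qquad L_-=h-2\chi f^2(1-P),\qquad h=H_0+f^2-\mu. \tag{2}
$$

These operators have compact resolvent, and $0\le L_+-L_-\le2\max f^2$. Hence every eigenvalue of $\mathcal A$ satisfies ${\rm Re}\,\lambda\le\max f^2$.

Rotations and parity split the problem into invariant sectors. Let $Y$ be a normalized spherical harmonic of degree $j$, let $J=j(j+1)$, and let $\nabla_S$ be the gradient on the unit sphere. The *toroidal* fields are $q(r)\,\hat{\mathbf r}\times\nabla_SY$. The *poloidal* fields are $p(r)Y\hat{\mathbf r}+q(r)J^{-1/2}\nabla_SY$, with $q$ absent for $j=0$. We call the poloidal sectors $j=1$ and $j=2$ *dipolar* and *quadrupolar*.

Let $h_1$ be the radial operator obtained from $h$ at orbital angular momentum $l=1$. Since $h_1f=0$ and $f>0$, we have $h_1\ge0$ with kernel spanned by $f$. In core units, $h=h_1+[l(l+1)-2]/r^2$. Only the dipolar sector contains $l=0$, so

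$$
h\ge-2/r^2\ \text{ in all sectors},\qquad h\ge0\ \text{ outside the dipolar sector}. \tag{3}
$$

With $\mathfrak h[p]=\langle p,h_1p\rangle$, a real poloidal field satisfies

$$
\langle v,hv\rangle=\mathfrak h[p]+\mathfrak h[q]+\int_0^\infty\left[Jp^2-4\sqrt J\,pq+(J-2)q^2\right]dr. \tag{4}
$$

### C. Topological charge and symmetry

The following application of the classical Poincaré–Hopf theorem constrains the decay of a monopole of any charge.

**Proposition.** *Suppose that $\Psi\cdot\Psi\ne0$ on a sphere, and let $Q$ be the degree of the nematic vector on it. If the zeros of $\mathbf S$ on the sphere are isolated, their indices sum to $2Q$.*

*Proof.* The sphere is simply connected, so there is a continuous phase $\varphi$ with $e^{-2i\varphi}\Psi\cdot\Psi>0$. Then $e^{-i\varphi}\Psi=\mathbf l+i\mathbf m$ with $\mathbf l\cdot\mathbf m=0$ and $|\mathbf l|>|\mathbf m|$. The nematic vector is $\hat{\mathbf d}=\mathbf l/|\mathbf l|$. Thus $\mathbf S=2\mathbf l\times\mathbf m$ is a section of the plane bundle $\hat{\mathbf d}^*TS^2$, whose Euler number is $2Q$. ∎

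At a nondegenerate zero, the density is positive, the spinor is polar, and $\mathbf S$ winds once around the point. We call such a point a *polar-core puncture*. One vortex line through a unit monopole gives two punctures of index $+1$. The proposition also permits additional pairs of opposite index, so topology alone does not select the product.

Furthermore, an initial state $\psi(r)\hat{\mathbf r}$ keeps this form under Eq. (1) and has $\mathbf S=0$ forever. The decay of an ideal monopole therefore requires a symmetry-breaking seed.

## III. METHODS

We work in core units, so that $0\le L_+-L_-\le2$. The first lemma is a quantitative version of the Morse-index comparison of Grillakis [12]. It allows $L_+$ to be slightly negative.

**Lemma 1.** *Suppose that $L_+\ge-\delta$ in a sector, with $\delta>0$. Let $\lambda_0>0$, and let $w$ and $v=L_+w$ be real fields of that sector, in the operator domain, with*

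$$
\langle v,L_-v\rangle+\lambda_0^2\langle w,v\rangle+\delta\lambda_0^{-2}\|L_-v+\lambda_0^2w\|^2<0. \tag{5}
$$

*Then $\mathcal A$ has a real eigenvalue $\lambda\ge\lambda_0$ in the sector.*

*Proof.* First let $L_+$ be invertible, and set $K(\lambda)=L_-+\lambda^2L_+^{-1}$. Let $E_-$ be the negative spectral subspace of $L_+$, of dimension $n$. For $e\in E_-$, we have $\langle e,K(\lambda_0)e\rangle\le-\lambda_0^2\|e\|^2/\delta$. Completing the square shows that $\langle v+e,K(\lambda_0)(v+e)\rangle$ is at most the left side of Eq. (5). Hence $K(\lambda_0)$ has at least $n+1$ negative eigenvalues.

As a form on $E_-^\perp$,
$$K(\lambda)\ge L_+-2+\lambda^2L_+^{-1}\ge2\lambda-2 .$$
The $(n+1)$th eigenvalue of $K(\lambda)$ is therefore positive for $\lambda>1$, and it vanishes at some $\lambda\in(\lambda_0,1]$. A null vector $v_1$ gives the eigenvector $(-\lambda L_+^{-1}v_1,v_1)$ of $\mathcal A$.

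If $L_+$ is singular, apply this argument to $L_\pm+\tau$ and let $\tau\downarrow0$. A limit of the resulting eigenvalues belongs to the spectrum of $\mathcal A$. ∎

**Lemma 2.** *For each $\lambda_0>0$ there is $\delta>0$ with the following property. If $L_+\ge-\delta$ in a sector, every eigenvalue there with ${\rm Re}\,\lambda\ge\lambda_0$ is real and semisimple. Its real eigenvectors satisfy $\langle u,L_+u\rangle=-\langle v,L_-v\rangle>0$.*

*Proof.* Normalize a complex eigenvector so that $y=L_+u=-\lambda v$ has norm 1. Then $L_-y=-\lambda^2u$ and

$$
\langle y,L_-y\rangle=-\lambda^2\langle u,L_+u\rangle. \tag{6}
$$

Suppose that $\langle u,L_+u\rangle\le0$. Let the subscripts $>$ and $<$ denote projections onto the positive and nonpositive spectrum of $L_+$. Projecting $L_-y=-\lambda^2u$ gives $|\lambda|^2\|u_<\|\le2+\delta$.

It follows that $\|y_<\|$, $\langle u_>,L_+u_>\rangle$, and the right side of Eq. (6) are all $O(\delta)$, with constants depending only on $\lambda_0$. Consequently $\langle y_>,L_+y_>\rangle\le2+O(\delta)$, and
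$$
\|y_>\|^4\le\langle u_>,L_+u_>\rangle\langle y_>,L_+y_>\rangle=O(\delta).
$$
For small $\delta$ this contradicts $\|y\|=1$.

Thus $\langle u,L_+u\rangle>0$, and Eq. (6) makes $\lambda^2$, and hence $\lambda$, real. For a real eigenvector $(u,v)$, the pair $(v,u)$ is an eigenvector of the adjoint. Their inner product is $-2\langle u,L_+u\rangle/\lambda\ne0$, which excludes a Jordan chain. ∎

For the nonlinear step, let $\mathcal X=D(H_0^{3/2})$. This weighted $H^3$ space is an algebra and embeds in $C^1$.

The form $\langle u,L_+u\rangle+\langle v,L_-v\rangle$ is coercive on a subspace of finite codimension in the energy space. The exponential trichotomy theorem of Lin and Zeng [13] therefore applies. It states that the eigenvalues with ${\rm Re}\,\lambda\ne0$ have finite total multiplicity, and that $e^{t\mathcal A}$ grows at most polynomially on an invariant complement of their generalized eigenspaces. These bounds pass to $\mathcal X$, which is the domain of $\mathcal A$ in the energy space.

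Let $\Lambda>0$ be the largest real part of an eigenvalue. The next lemma is the standard bootstrap of Ref. [14].

**Lemma 3.** *Let $\zeta_0\in\mathcal X$ satisfy $\|e^{t\mathcal A}\zeta_0\|_{\mathcal X}\le Ce^{\Lambda t}$ for $t\ge0$, and let $\Psi(0)=\Psi_0+\eta\zeta_0$. There are $a_0,C'>0$ such that, while $\eta e^{\Lambda t}\le a_0$,*

$$
\|e^{i\mu t}\Psi(t)-\Psi_0-\eta e^{t\mathcal A}\zeta_0\|_{\mathcal X}\le C'(\eta e^{\Lambda t})^2. \tag{7}
$$

*Proof.* The nonlinear remainder is $O(\|\zeta\|_{\mathcal X}^2)$ for a small deviation $\zeta$, and $\|e^{t\mathcal A}\|=O(e^{3\Lambda t/2})$. As long as $\|\zeta(t)\|_{\mathcal X}\le2C\eta e^{\Lambda t}$, Duhamel's formula bounds the error by a constant times
$$\int_0^te^{3\Lambda(t-t')/2}\eta^2e^{2\Lambda t'}dt'=O(\eta^2e^{2\Lambda t}).$$
For small $a_0$, this improves the assumed bound, which therefore persists. ∎

## IV. RESULTS

Both theorems are stated in oscillator units, with $\Delta=\mu-5/2$.

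**Theorem 1 (growth rates).**

*(a) For every $\mu>5/2$ and $0<\chi<1$, the quadrupolar sector has a positive eigenvalue, and the monopole is nonlinearly unstable.*

*(b) There is $\mu_*$ such that, for $\mu\ge\mu_*$ and $0\le\chi<1$, the dipolar sector has a real eigenvalue $\lambda\ge\mu/60$. If also $\chi\le1/200$, every eigenvalue with ${\rm Re}\,\lambda\ge\mu/60$ is dipolar, real, and semisimple.*

*(c) For fixed $\chi$ and small $\Delta$, only the dipolar and quadrupolar sectors can be unstable. Their largest growth rates are*

$$
\Lambda_1=\frac{\Delta}{20}\sqrt{\max(11+40\chi-100\chi^2,\,0)}+o(\Delta),\qquad
\Lambda_2=\frac{\Delta}{20}\sqrt{384\chi}+o(\Delta). \tag{8}
$$

The leading terms in Eq. (8) cross at the positive root of $100\chi^2+344\chi-11$, which is $\chi_c$.

To describe the decay product, we start from $\Psi_0+\eta\zeta_0$ and observe the solution at
$$T=\Lambda^{-1}\ln(a/\eta),$$
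when the perturbation has grown to amplitude $a$. A seed $\zeta_0\in\mathcal X$ is *generic* if its projection onto the fastest modes avoids a certain proper algebraic subset. Nondegenerate Gaussian noise is generic with probability one.

**Theorem 2 (decay product).** *Let $\zeta_0$ be generic. The following hold at time $T$ whenever $a$ and $\eta/a$ are sufficiently small.*

*(i) Let $\mu\ge\mu_*$ and $\chi\le1/200$. Fix a compact set of positive radii that avoids a certain discrete set depending on $\zeta_0$. On each centered sphere with such a radius, $\mathbf S$ vanishes at exactly two nearly antipodal points. Both are polar-core punctures of index $+1$.*

*(ii) Fix $\chi<\chi_c$ and $R>0$, and let $\Delta$ be small. In the ball $r\le R$, the zero set of $\mathbf S$ is a single curve, a polar-core vortex passing near the center.*

*(iii) Fix $\chi>\chi_c$ and $0<\rho<R$, and let $\Delta$ be small. On each sphere with $\rho\le r\le R$, $\mathbf S$ vanishes at exactly six polar-core punctures. Four have index $+1$ and two have index $-1$.*

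*In each case, $\max|\mathbf S|$ on these spheres is of order $a$, however small $\eta$ is.*

### A. Instability at every atom number

Let $\mathsf M\ne0$ be a real, symmetric, traceless matrix. The field $v=f\,\mathsf M\hat{\mathbf r}$ is quadrupolar, and such fields form the kernel of $h$ in this sector. Since $Pv\ne0$, Eq. (3) shows that $L_+$ is strictly positive in the sector. On the other hand,
$$\langle v,L_-v\rangle=-2\chi\|fv_\perp\|^2<0 .$$
Lemma 1 applies with $w=L_+^{-1}v$, a small $\lambda_0$, and an arbitrarily small $\delta$. This gives the positive eigenvalue.

Now apply Lemma 3 to a real solution built from a fastest-growing eigenvector. The unstable subspace meets $\ker\mathcal A$ trivially, and $\ker\mathcal A$ contains the tangent space to the orbit of $\Psi_0$ under phase changes and rotations. At time $T$, the distance from this orbit is therefore at least a constant times $a$, for arbitrarily small $\eta$. This proves Theorem 1(a).

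### B. Dipolar instability at large atom number

We use core units and let $\epsilon\to0$.

**The limiting profile.** Put $\nabla_1^2=\partial_r^2+2r^{-1}\partial_r-2r^{-2}$. The function $G=r/\sqrt{r^2+2}$ is a supersolution for every $\epsilon$, because
$$
-\nabla_1^2G=\frac{2r^2+10}{(r^2+2)^2}\,G\ge(1-G^2)G.
$$
By comparison, $f\le G$, and $f$ increases as $\epsilon$ decreases. Elliptic estimates then give $f\hat{\mathbf r}\to F\hat{\mathbf r}$ in $C^\infty_{\rm loc}$, where $-\nabla_1^2F=(1-F^2)F$ and $0<F\le G$ for $r>0$.

For $c>1$, $F(cr)$ is also a supersolution, so $F(r)\le F(cr)$ and $F'\ge0$. The strong maximum principle for the differentiated equation gives $F'>0$.

Next,
$$(r^2F')'=[2-r^2(1-F^2)]F\le\frac{4F}{r^2+2}.$$
Integrating and using the monotonicity of $F$ yields the second of the bounds

$$
1-F^2\ge\frac{2}{r^2+2},\qquad \frac{rF'}{F}\le\frac{\sqrt2\,\pi}{r}. \tag{9}
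$$

A superscript $\infty$ will denote operators with $f=F$ and no trap.

**Near-positivity.** Write a dipolar field as $u=p\cos\theta\,\hat{\mathbf r}-q\sin\theta\,\hat{\boldsymbol\theta}$. Dropping a common factor $4\pi/3$, we have $\|u\|^2=\int(p^2+2q^2)r^2dr$ and
$$
\|\nabla u\|^2=\int\left[r^2p'^2+2r^2q'^2+4(p-q)^2\right]dr.
$$
The translation mode $(p,q)=(F',F/r)$ solves $L_+^\infty u=0$. Substituting $p=F'\alpha$ and $q=F\beta/r$ gives

$$
\langle u,L_+^\infty u\rangle=\int\left[r^2F'^2\alpha'^2+2F^2\beta'^2+\frac{4FF'}{r}(\alpha-\beta)^2\right]dr\ge0. \tag{10}
$$

Factorizations of this kind are familiar for global monopoles [15]. Since $F'\ge0$, we also have the Hardy inequality
$$\mathfrak h^\infty[F\phi]=\int r^2F^2\phi'^2dr\ge\tfrac14\int F^2\phi^2dr.$$

Both inequalities survive in the trap up to a small error:

$$
L_+\ge-\delta\ \text{ in the dipolar sector},\qquad
\mathfrak h[p]\ge\tfrac14\int p^2dr-\delta\|p\|^2, \tag{11}
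$$

where $\delta\to0$ as $\epsilon\to0$. To see this, use a radial quadratic partition of unity at a large radius $\ell$, whose localization error is $O(\ell^{-2})$. In $r\le2\ell$, the coefficients converge uniformly to those of the nonnegative limiting operators. In $r\ge\ell$, Eq. (3) and $h_1\ge0$ give the lower bound $-2/\ell^2$. Let $\epsilon\to0$ and then $\ell\to\infty$.

**A trial field.** Take the divergence-free dipolar field $v$ with
$$
p=k,\qquad q=k+\tfrac12rk',\qquad k=(1+\xi^2)^{-3/2},\qquad \xi=r/D,\qquad D=5\sqrt2 .
$$
For a compactly supported $u$ parametrized as in Eq. (10), integration by parts gives
$$
\langle v,u\rangle=\int\left[-r^2Fk\beta'+r^2kF'(\alpha-\beta)\right]dr.
$$
The Cauchy–Schwarz inequality and Eq. (10) imply

$$
\langle v,u\rangle^2\le\mathcal D\,\langle u,L_+^\infty u\rangle,\qquad
\mathcal D=\frac12\int r^4k^2\left(1+\frac{rF'}{2F}\right)dr\le\frac{17\pi D^5}{160}. \tag{12}
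$$

The last step uses Eq. (9), $\int_0^\infty\xi^4k^2d\xi=3\pi/16$, and $\int_0^\infty\xi^3k^2d\xi=1/4$.

The kinetic energy of $v$ is
$$
\|\nabla v\|^2=\frac12\int r^4\left(k''+\frac{4k'}r\right)^2dr
=\frac{225D}{2}\int_0^\infty\frac{\xi^4\,d\xi}{(1+\xi^2)^7}=\frac{\pi D}{256}\cdot\frac{1575}{16}.
$$
Since $p^2+2q^2=(3+\frac32\xi^4)(1+\xi^2)^{-5}$, Eq. (9) also gives
$$
\langle v,(1-F^2)v\rangle\ge2D\int_0^\infty\frac{\xi^2}{\xi^2+\frac1{25}}\,\frac{3+\frac32\xi^4}{(1+\xi^2)^5}\,d\xi
=\frac{\pi D}{256}\left(45y^2+90y^3+12y^4+72y^5\right),
$$
where $y=5/6$. This integral follows by differentiating
$$\int_0^\infty\frac{\xi^2\,d\xi}{(\xi^2+\frac1{25})(\xi^2+c)}=\frac{\pi}{2(\frac15+\sqrt c)}$$
with respect to $c$ at $c=1$. The polynomial in $y$ equals $2125/18$. Therefore,

$$
\frac{-\langle v,h^\infty v\rangle}{\mathcal D}\ge\frac{2825}{144\cdot256}\cdot\frac{160}{17D^4}=\frac{113}{391680}>\frac1{60^2}. \tag{13}
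$$

**Return to the trap.** Set $w_\tau=(L_+^\infty+\tau)^{-1}v\in H^3$ for $\tau>0$. Equation (12) extends to $H^1$ by density and gives $\langle w_\tau,(L_+^\infty+\tau)w_\tau\rangle\le\mathcal D$. Hence $\tau w_\tau\to0$ in $H^1$, and $L_+^\infty w_\tau\to v$ in $H^1$.

Approximating $w_\tau$ in $H^3$ and using Eq. (13), we obtain a fixed, smooth, compactly supported dipolar field $w$ with
$$
\langle L_+^\infty w,h^\infty L_+^\infty w\rangle+60^{-2}\langle w,L_+^\infty w\rangle<0 .
$$
On the support of $w$, the trapped coefficients converge smoothly. Since $L_-\le h$ and $\delta\to0$, condition (5) holds with $\lambda_0=1/60$ for small $\epsilon$, uniformly in $\chi$. Lemma 1 proves the first assertion of Theorem 1(b).

### C. Comparison with all other sectors

Outside the dipolar sector, we claim that

$$
\langle v,hv\rangle\ge\vartheta\,\langle v_\perp,hv_\perp\rangle-\delta\|v\|^2,\qquad \vartheta=\frac{41}{425}. \tag{14}
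$$

This is immediate for toroidal fields and for $j=0$. For poloidal fields with $j\ge3$, completing the square in Eq. (4) gives
$$\langle v,hv\rangle\ge\mathfrak h[q]+(J-6)\int q^2dr .$$
This suffices because $(J-6)/(J-2)\ge3/5$.

For $j=2$, apply Eq. (11) to $p$ and use $\frac{25}4p^2-4\sqrt6\,pq\ge-\frac{96}{25}q^2$. Then
$$
\langle v,hv\rangle\ge\mathfrak h[q]+\tfrac4{25}\int q^2dr-\delta\|p\|^2,
\qquad
\langle v_\perp,hv_\perp\rangle=\mathfrak h[q]+4\int q^2dr.
$$
Applying Eq. (11) to $(1-\vartheta)\mathfrak h[q]$ proves Eq. (14), since $(1-\vartheta)/4+4/25=4\vartheta$.

Suppose now that such a sector has an eigenvalue with ${\rm Re}\,\lambda\ge1/60$. By Eq. (3) and Lemma 2, $\lambda$ is real, and a real eigenvector has
$$
0<E:=\langle u,L_+u\rangle=2\chi\|fv_\perp\|^2-\langle v,hv\rangle .
$$
In particular $v_\perp\ne0$. Normalize $\|v_\perp\|=1$, so that $E\le2\chi$.

Since $\lambda v=-L_+u$ and $L_+\ge0$, every test field $w$ in the sector obeys
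$$\lambda^2\langle w,v\rangle^2\le E\,\langle w,L_+w\rangle.$$
The choice $w=v$, with $\langle v,L_+v\rangle\le2\|v\|^2$, gives $\|v\|^2\le4\chi/\lambda^2$. The choice $w=v_\perp$, with $A=\langle v_\perp,hv_\perp\rangle$, gives
$$
\lambda^2\le\left(2\chi+\delta\|v\|^2-\vartheta A\right)A\le\frac{(2\chi+\delta\|v\|^2)^2}{4\vartheta}.
$$
Thus $\lambda\le3.22\,\chi+O(\delta)$, uniformly in $j$. For $\chi\le1/200$ and small $\delta$, this is below $1/60$, a contradiction.

Within the dipolar sector, Eq. (11) and Lemma 2 give reality and semisimplicity. This completes the proof of Theorem 1(b).

### D. Growth rates near the linear limit

We return to oscillator units. Bifurcation from the $l=1$ oscillator level gives
$$
f^2=2^{3/2}\gamma\,r^2e^{-r^2}+O(\Delta^2),\qquad \gamma=8\Delta/5 .
$$
At $\Delta=0$, the operator $\mathcal A$ is skew-adjoint with spectrum in $i\mathbb Z$. The perturbation is bounded and of size $O(\Delta)$, so degenerate perturbation theory applies to each eigenvalue cluster [16]. The matrix elements below follow from the moments $\langle r^2\rangle=3/4$, $\langle r^4\rangle=15/16$, and $\langle r^6\rangle=105/64$ of the normalized weight $e^{-2r^2}$.

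**Nondipolar sectors.** Here unstable eigenvalues are real by Lemma 2 and of size $O(\Delta)$. They must belong to the cluster at zero, which involves only the sectors $j=0$, toroidal $j=1$, and quadrupolar.

In each of these radial problems, the cluster has dimension two and is symmetric under $\lambda\to-\lambda$. In the first two, phase and spin-rotation invariance supply an exact zero eigenvalue, so both eigenvalues vanish.

In the quadrupolar state $\mathsf M\mathbf r\,e^{-r^2/2}$, the expectation values of $f^2$ and $f^2P$ are $5\gamma/8$ and $\gamma/4$. To first order, $L_+$ and $L_-$ reduce to $\gamma/2$ and $-3\chi\gamma/4$. Hence $\lambda=\pm\gamma\sqrt{3\chi/8}+o(\Delta)$, which gives $\Lambda_2$.

**Dipolar sector.** An eigenvector with ${\rm Re}\,\lambda\ne0$ has $\langle u,L_+u\rangle+\langle v,L_-v\rangle=0$, because this form is conserved. In this sector, $H_0-5/2$ has eigenvalues $-1,1,3,\dots$. A fixed fraction of the norm must therefore lie in the oscillator ground level. Projecting the eigenvalue equation onto that level gives $\lambda=\pm i+O(\Delta)$.

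Write the perturbation as $Ue^{-i\Omega t}+W^*e^{i\Omega^*t}$. Then
$$\Omega U=\mathsf AU+\mathsf BW,\qquad -\Omega W=\mathsf BU+\mathsf AW,$$
where $\mathsf A=(L_++L_-)/2$ and $\mathsf B=(L_+-L_-)/2$. For a unit vector $\mathbf n$, the cluster at $\Omega=1$ is spanned by $U=U_1e_1+U_2e_2$ and $W=W_3e_3$, with
$$
(e_1,e_2,e_3)=\pi^{-3/4}e^{-r^2/2}\left((r^2-\tfrac32)\mathbf n,\ \ (\mathbf n\cdot\mathbf r)\mathbf r-\tfrac13r^2\mathbf n,\ \ \mathbf n\right).
$$
The Gram matrix is ${\rm diag}(3/2,5/6,1)$. To first order, the matrices of $f^2/\gamma$ and $f^2P/\gamma$ are
$$
\begin{pmatrix}\frac{33}{64}&0&-\frac3{16}\\0&\frac{35}{96}&0\\-\frac3{16}&0&\frac34\end{pmatrix},
\qquad
\begin{pmatrix}\frac{11}{64}&\frac5{96}&-\frac1{16}\\\frac5{96}&\frac{35}{144}&\frac5{24}\\-\frac1{16}&\frac5{24}&\frac14\end{pmatrix}.
$$
Consequently $\Omega=1+\nu\Delta/30+o(\Delta)$, where $\nu$ is an eigenvalue of

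$$
\mathsf N=\begin{pmatrix}
-8-11\chi&\frac53(1+\chi)&-2-4\chi\\
3+3\chi&5-7\chi&12-12\chi\\
3+6\chi&-10+10\chi&-18+24\chi
\end{pmatrix}, \tag{15}
$$

acting on $(U_1,U_2,W_3)$. As a check, $(2/3,2,-1)$ is a null vector. It is the center-of-mass oscillation, whose frequency is exactly 1.

The other eigenvalues solve
$$\nu^2+(21-6\chi)\nu+27(5+\chi-8\chi^2)=0,$$
whose discriminant is $9(100\chi^2-40\chi-11)$. This gives $\Lambda_1$ and proves Theorem 1(c). Evaluated at $\chi=-0.04$, the same matrix yields the threefold complex quartet found numerically in Ref. [9].

### E. Formation of the vortices

We now prove Theorem 2. In all three cases, the fastest eigenvalues are semisimple. In case (i) this is Theorem 1(b), and in the other cases they are simple in the radial problem.

Let $\Pi$ be their spectral projection, and put $Z(t)=e^{-\Lambda t}e^{t\mathcal A}\Pi\zeta_0$. This function is constant or periodic. Write $e^{i\mu T}\Psi(T)=\mathbf X+i\mathbf Y$ and $v_*={\rm Im}\,Z(T)$. Lemma 3 gives
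$$
\mathbf X=\Psi_0+O(a),\qquad \mathbf Y=a\,[v_*+o(1)]\quad\text{in }C^1,
$$
as $a$ and $\eta/a$ tend to zero.

On a compact set of positive radii, define the tangent field
$$
\mathbf t=\mathbf Y-\frac{\mathbf Y\cdot\hat{\mathbf r}}{\mathbf X\cdot\hat{\mathbf r}}\,\mathbf X .
$$
Then $\mathbf S=2\mathbf X\times\mathbf t$. Since $\mathbf X$ is transverse to the spheres, $\mathbf S$ and $\mathbf t$ have the same zeros and indices. Moreover, $\mathbf t/a=(v_*)_\perp+o(1)$ in $C^1$.

If all zeros of $(v_*)_\perp$ on these spheres are nondegenerate, the implicit function theorem shows that they correspond one to one to the zeros of $\mathbf S$. This is uniform in $T$, because $Z(t)$ ranges over a compact set. The same expansion shows that $\mathbf S$ is of order $a$. It remains to identify $(v_*)_\perp$.

**Case (i).** Any dipolar field has $(v_*)_\perp=(1-P)\mathbf b(r)$ for a vector function $\mathbf b$. If $\Pi\zeta_0\ne0$, Lemma 2 gives $\langle v_*,L_-v_*\rangle<0$. By Eq. (4), a purely radial field has $\langle v,L_-v\rangle\ge0$, so $\mathbf b\not\equiv0$.

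The radial equations have analytic coefficients for $r>0$, and hence the zeros of $\mathbf b$ are isolated there. At every other radius, $(1-P)\mathbf b$ vanishes exactly at $\hat{\mathbf r}=\pm\mathbf b/|\mathbf b|$. Both zeros are nondegenerate with index $+1$.

**Case (ii).** Now $\mathbf b(r)={\rm Im}[q(r)\,\mathbf n\,e^{-iT\,{\rm Re}\,\Omega}]$, where $\mathbf n\in\mathbb C^3$ is fixed by the seed. Up to normalization, $q\to(c_0+c_2r^2)e^{-r^2/2}$ uniformly on $[0,R]$ as $\Delta\to0$, with
$$c_0=-\tfrac32U_1-W_3,\qquad c_2=U_1-\tfrac13U_2 .$$

The row $(1,5/3,1)$ is a left null vector of $\mathsf N$. The unstable eigenvector therefore has $W_3=-U_1-\frac53U_2$, and $(c_0,c_2)$ determines it by an invertible real linear map. If $c_0+c_2r^2$ vanished at a real $r$, the eigenvector would be real up to a phase. This is impossible for nonreal $\nu$, so $q\ne0$ on $[0,R]$ for small $\Delta$.

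For a generic seed, ${\rm Re}\,\mathbf n$ and ${\rm Im}\,\mathbf n$ are linearly independent. Then $\mathbf b\ne0$ for all $r\le R$ and all $T$, and every sphere away from the center is punctured exactly twice.

Near the center, $\mathbf X$ is a diffeomorphism because $f'(0)>0$, and $\hat{\mathbf Y}=\mathbf Y/|\mathbf Y|$ is bounded in $C^1$. The condition $\mathbf S=0$ reads $\mathbf r=\mathbf X^{-1}(\tau\hat{\mathbf Y}(\mathbf r))$ for some real $\tau$. For small $|\tau|$ this map is a contraction. Its fixed points form one curve, which joins the two outer branches.

**Case (iii).** Here $(v_*)_\perp=q(r)(1-P)\mathsf M\hat{\mathbf r}$. After normalization, $q\to re^{-r^2/2}$ uniformly on $[\rho,R]$, so $q$ has no zeros there for small $\Delta$. For a generic seed, $\mathsf M$ has three distinct eigenvalues.

The field $(1-P)\mathsf M\hat{\mathbf r}$ is the spherical gradient of $\hat{\mathbf r}\cdot\mathsf M\hat{\mathbf r}/2$. This function has two maxima, two minima, and two saddles, all nondegenerate. They give the six punctures and their indices. ∎

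## V. CONCLUSIONS

We have shown that the stationary hedgehog monopole of a spherically trapped ferromagnetic spin-1 condensate is unstable at every atom number. For the coupling ratio of $^{87}$Rb, a generic seed produces the polar-core vortex of Ref. [6] at both large and small atom numbers.

At large atom number, the responsible mode grows at a rate between $\mu/60\hbar$ and $\mu/\hbar$, even at $g_{\rm s}=0$. The ferromagnetic exchange is therefore not needed to start the decay. This is consistent with the coupling-independent growth time reported in Ref. [6]. For stronger coupling near the linear limit, including the ratio of $^7$Li, a quadrupolar mode wins and six vortex lines emerge. Both channels obey the index rule $2Q$.

The theorems describe the onset of the decay, up to a small fixed amplitude. They do not cover the later saturation of the magnetization, anisotropic traps, three-body loss, or monopoles pierced by mass vortices. The constant $\mu_*$ is not explicit, so we do not claim that the atom number simulated in Ref. [6] lies above it. The bounds $1/60$ and $1/200$ are not optimized, and the boundary between the two channels at intermediate atom numbers remains open.
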